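\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bv}{\boldsymbol}
\newcommand{\hxy}{H^{(k+1)}(x,\bv y,2\bv y)}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Generalized multiplication tables]{A short proof of Koukoulopoulos's theorem on generalized multiplication tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koukoulopoulos bounded the number of integers in a $(k+1)$-dimensional multiplication table with arbitrary side lengths. He showed that his bound has the right order under an explicit condition, which always holds when $2\le k\le5$. We give a short, self-contained proof of this theorem in its full range. After a change of measure, the upper and the lower bound both follow from one lemma on the maximum of a one-dimensional random walk. The only facts about primes that we use are the estimates of Chebyshev and Mertens.
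\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Multiplication tables and localized factorizations}
Erd\H os \cite{erd1,erd2} asked how many different entries the $N\times N$ multiplication table has. Tenenbaum \cite{ten} improved his bounds, and Ford \cite{kf1,kf2} found the order of magnitude. In higher dimensions the object of study is
\[
A_{k+1}(y_1,\dots,y_{k+1})=|\{d_1\cdots d_{k+1}:d_j\le y_j\ (1\le j\le k+1)\}|,
\]
together with its localized form
\[
\hxy=|\{n\le x:d_1\cdots d_k\mid n\text{ for some }d_j\in(y_j,2y_j]\ (1\le j\le k)\}|.
\]
Koukoulopoulos treated the case where $\log y_1,\dots,\log y_k$ are comparable in \cite{dk1}, and general $y_1,\dots,y_k$ in \cite{dk2}. The methods of \cite{kf1,dk1} were carried over to permutations in \cite{efg,efk}. For $k=1$, Green and Sawhney \cite{gs} have obtained an asymptotic formula in the permutation problem and have announced one for the $N\times N$ table. For the main theorem of \cite{dk2} we know of no proof other than the original one. Our purpose is to give a simpler one.

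\subsection{Main results}
Let $3=y_0\le y_1\le\cdots\le y_k$. As in \cite{dk2}, write
\[
Q(u)=u\log u-u+1,\qquad \ell_i=\log\frac{3\log y_i}{\log y_{i-1}}\quad(1\le i\le k),
\]
let $i_1$ be the first index at which $\ell_i$ is largest, and put
\[
\beta=\min\left\{1,\frac{(1+\ell_1+\cdots+\ell_{i_1-1})(1+\ell_{i_1+1}+\cdots+\ell_k)}{\ell_{i_1}}\right\}.
\]
Let $\alpha$ be the real solution of
\begin{equation}\label{alpha}
\sum_{i=1}^k(k-i+2)^\alpha\log(k-i+2)\,\ell_i=\sum_{i=1}^k(k-i+1)\ell_i,
\end{equation}
and set
\[
\Delta=\prod_{i=1}^k\left(\frac{\log y_i}{\log y_{i-1}}\right)^{-Q((k-i+2)^\alpha)}.
\]

\begin{thm}[{Koukoulopoulos \cite[Theorem 1.5]{dk2}}]\label{main}
Suppose that $k\ge2$, $3\le y_1\le\cdots\le y_k$ and $2^ky_1\cdots y_k\le x/y_k$. Then
\[
\frac{\hxy}x\ll_k\frac{\beta\Delta}{\sqrt{\log\log y_k}}.
\]
If moreover $\epsilon>0$ and
\begin{equation}\label{cond}
\alpha\ge1+\epsilon-\frac1{\log(k+1)}\log\left(\frac{(k+1)\log(k+1)-2\log2}{k-1}\right),
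\end{equation}
then
\[
\frac{\hxy}x\asymp_{k,\epsilon}\frac{\beta\Delta}{\sqrt{\log\log y_k}}.
\]
\end{thm}

Our argument handles the table itself at the same time (compare \cite[Theorem 1.1]{dk2}).

\begin{thm}\label{table}
For every $y_{k+1}\ge y_k$, both assertions of Theorem \ref{main} also hold with $A_{k+1}(y_1,\dots,y_{k+1})/(y_1\cdots y_{k+1})$ on the left-hand side.
\end{thm}

When $2\le k\le5$, condition \eqref{cond} holds with $\epsilon=0.003$, because $\alpha>0.5287$ by Lemma \ref{drift} below.

\subsection{Outline of the paper}
Section \ref{heur} introduces a random walk and explains informally why it governs the problem. In Section \ref{local} we reduce both theorems to the estimation of one expectation. The identity $\log=1*\Lambda$ replaces the sieve and the iteration over largest prime factors in \cite[\S3]{dk2}. A change of measure then produces the factor $\Delta$, with no need for the saddle point analysis of \cite[\S4]{dk2}. Section \ref{walk} contains the estimates for the walk, from which the upper bound follows in a few lines (Section \ref{upper}).

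The lower bound is proved in Section \ref{lower}. We choose one factorization at random and bound the expected number of factorizations close to it by a sum over chains of set partitions. That sum is controlled by the same estimate as the upper bound. This replaces the interpolation, the enumeration and the weighted estimates for order statistics in \cite[\S\S6--8]{dk2}.

Several ideas are borrowed. The local-to-global principle, the function $L$ and the role of a barrier are due to Ford \cite{kf1,kf2}. The lower bound in Lemma \ref{arith} follows \cite{kf1,dk2,efk}, and the use of $\log=1*\Lambda$ is a standard device for multiplicative functions \cite[Chapter 0]{ht}. Poisson models are used in \cite{efg,efk}, and for $k=1$ the change of measure and the random walk appear in \cite{gs}. Lemma \ref{ballot} is known \cite{kf3}, \cite[Lemma 8.3]{dk2}; we include a martingale proof. Fractional moments, the triangular systems that underlie our spanning forests, and the convexity in Lemma \ref{gap} come from \cite{dk1,dk2}. Our chains are akin to the flags of \cite{fgk}, and conditioning on one random factorization is modelled on the size-biasing method of \cite{lpp}.

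\subsection{Notation}
The letter $p$ denotes a prime, $P^+(n)$ is the largest prime factor of $n$ (with $P^+(1)=1$), $\Lambda$ is von Mangoldt's function, and $\tau_{k+1}(n)$ counts ordered factorizations of $n$ into $k+1$ factors. Integer parts of vectors are taken coordinatewise. All constants may depend on $k$, and in Section \ref{lower} also on $\epsilon$. Throughout, $x$ and $y_{k+1}$ are related by $x=2^ky_1\cdots y_{k+1}$, so that the hypothesis on $x$ reads $y_{k+1}\ge y_k$.

\section{A random model and heuristic arguments}\label{heur}

\subsection{Basic set-up}
Put $T_0=0$ and
\[
T_i=i+\Big\lceil\sum_{p\le2y_i}\frac1p\Big\rceil,\qquad n_i=T_i-T_{i-1}\ge1\qquad(1\le i\le k),
\]
and let $T=T_{k+1}=T_k$. By Mertens's estimate, $T_i=\log\log y_i+O(1)$ and $n_i=\ell_i+O(1)\asymp\ell_i$. Hence
\begin{equation}\label{sizes}
n_{i_1}\asymp T\asymp\log\log y_k,\qquad
\beta\asymp\min\left\{1,\frac{(1+T_{i_1-1})(1+T-T_{i_1})}{n_{i_1}}\right\}.
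\end{equation}
For an integer $1\le s\le T$ we call $(s-1,s]$ \emph{cell} $s$, and we call $(T_{i-1},T_i]$ \emph{stage} $i$. Cut $(0,\infty)$ into consecutive intervals of lengths $\frac12,\frac13,\frac15,\dots$, and let $p(\xi)=p$ on the interval of length $1/p$. Again by Mertens's estimate,
\begin{equation}\label{logp}
\log p(\xi)\asymp e^s\qquad(\xi\text{ in cell }s).
\end{equation}

A \emph{colour} $j\in\{1,\dots,k+1\}$ is \emph{available} in cell $s$ if $s\le T_j$. The number of available colours is $m_s=k-i+2$ when the cell lies in stage $i$. For $0\le t\le T$ we write $t_j=\min\{t,T_j\}$, so that
\begin{equation}\label{area}
\sum_{s\le t}(m_s-1)=t_1+\cdots+t_k.
\end{equation}
A \emph{colouring} $\chi$ of a finite set $\Pi\subset(0,T]$ gives each point a colour available in its cell. We set
\[
\bv\sigma(\chi)=\Big(\sum_{\chi(\xi)=j}\log p(\xi)\Big)_{1\le j\le k},\qquad
L(\Pi)=|\{\lfloor\bv\sigma(\chi)\rfloor:\chi\text{ a colouring of }\Pi\}|.
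\]

Under $\PP$, let $\Pi$ be a Poisson process on $(0,T]$ with intensity $m_s^\alpha$ in cell $s$, and let $\chi$ be a uniformly random colouring of $\Pi$. Let $N_s$ be the number of points in cell $s$. Our walk, which is indexed by the integers $0\le t\le T$, and its maximum are
\[
S_t=\sum_{s\le t}X_s,\qquad X_s=N_s\log m_s-(m_s-1),\qquad M=\max_{0\le t\le T}S_t.
\]
The steps $X_s$ are independent. Let $\mu_i$ be their mean in stage $i$.

\begin{lemma}\label{drift}
We have $0.5287<\alpha<1$ and $\EE S_T=O(1)$. There are an index $i_0\in\{1,\dots,k\}$ and a constant $c=c(k)>0$ such that $\mu_i\le-c$ for $i<i_0$ and $\mu_i\ge c$ for $i>i_0$.
\end{lemma}

\begin{proof}
Define $\gamma_m$ by $m^{\gamma_m}=(m-1)/\log m=\int_0^1m^u\,du$. Then $e^{\gamma_m}$ is the power mean of order $\log m$ of $e^u$ on $[0,1]$, so $0.5287<\gamma_2<\gamma_3<\cdots<1$. With $m=k-i+2$ we have $\mu_i=(m^\alpha-m^{\gamma_m})\log m$, and \eqref{alpha} says that $\sum\mu_i\ell_i=0$. Thus $\gamma_2\le\alpha\le\gamma_{k+1}$ and $\EE S_T=\sum\mu_in_i=O(1)$. For the last assertion, choose $i_0$ so that $\gamma_{k-i_0+2}$ is as close as possible to $\alpha$.
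\end{proof}

\subsection{What to expect}
This subsection is not used in the proofs. Points stand for prime factors and colourings for factorizations. The points in $(0,t]$ have $e^{S_t+t_1+\cdots+t_k}$ colourings, whose vectors lie in a box of volume about $e^{t_1+\cdots+t_k}$. So we expect $L(\Pi)$ to be at most about $e^{-M}$ times the total number of colourings. If this is its true size, then the expectation $\cI$ in Theorem \ref{locglob} below is about $\EE\,e^{-\alpha M-(1-\alpha)(M-S_T)}$. That is roughly the probability that $M$ and $S_T$ are both bounded. The condition on $S_T$ costs a factor $T^{-1/2}$, and the condition on $M$ costs a further factor $\beta$. Crowding might also come from recolouring points within smaller groups of colours. Condition \eqref{cond} makes this a weaker effect.

\section{Local-to-global estimates}\label{local}

\begin{thm}\label{locglob}
Both $\hxy$ and $A_{k+1}(y_1,\dots,y_{k+1})$ are $\asymp x\Delta\cI$, where
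\[
\cI=e^{-(T_1+\cdots+T_k)}\,\EE\big[e^{-\alpha S_T}L(\Pi)\big].
\]
\end{thm}

By \eqref{sizes}, Theorems \ref{main} and \ref{table} will then follow once we show that $\cI\ll\beta/\sqrt T$, and that $\cI\gg\beta/\sqrt T$ under \eqref{cond}.

\subsection{Auxiliary results}
Call a factorization $a=f_1\cdots f_{k+1}$ \emph{admissible} if $P^+(f_j)\le2y_j$ for $j\le k$. Its \emph{type} is $(\lfloor\log f_j\rfloor)_{j\le k}$. Let $L(a)$ be the number of types of admissible factorizations of $a$. Every factorization of $ab$ is the termwise product of one of $a$ and one of $b$, and $\lfloor u+v\rfloor-\lfloor u\rfloor-\lfloor v\rfloor\in\{0,1\}$. Therefore
\begin{equation}\label{sub}
L(a)\le L(ab)\le2^k\tau_{k+1}(b)L(a).
\end{equation}
In the same way,
\begin{equation}\label{sub2}
L(\Pi')\le L(\Pi)\le2^k(k+1)^{|\Pi\setminus\Pi'|}L(\Pi')\qquad(\Pi'\subset\Pi).
\end{equation}
For a finite set of primes $\cP$, let $\langle\cP\rangle$ be the set of integers composed of these primes, and put
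\[
\Sigma(\cP)=\sum_{a\in\langle\cP\rangle}\frac{L(a)}a.
\]
By \eqref{sub}, the order of $\Sigma(\cP)$ does not change if we add to $\cP$ a set of primes with bounded reciprocal sum. Nor does it change if we restrict to square-free $a$, since $\sum\tau_{k+1}(b)/b$ converges over square-full $b$.

From now on $\cP$ is the set of primes $p\le y_{k+1}$ that lie in none of the intervals $(y_j^\delta,y_j^{1/\delta}]$, $1\le j\le k+1$, where $\delta=\delta(k)>0$ is sufficiently small. The primes up to $2^ky_{k+1}$ that are missing from $\cP$ have bounded reciprocal sum.

\begin{lemma}\label{arith}
Both $\hxy$ and $A_{k+1}(y_1,\dots,y_{k+1})$ are
\[
\asymp\frac{x\,\Sigma(\cP)}{\log y_1\cdots\log y_{k+1}}.
\]
\end{lemma}

\begin{proof}
\emph{Upper bound.} Put $z_j=2y_j$ for $j\le k$ and $z_{k+1}=2^ky_{k+1}$. Each $n$ counted by either function can be written as $d_1\cdots d_{k+1}$ with $d_j\le z_j$. Fix one such factorization for each $n$. Give a divisor $q_j$ of $d_j$ the weight $\Lambda(q_j)$ if $q_j>1$, and the weight $\log(z_j/d_j)$ if $q_j=1$. Give $\bv q=(q_1,\dots,q_{k+1})$ the product of these weights. For each $n$, the weights of the pairs $(n,\bv q)$ add up to $\prod_j\log z_j$.

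A pair $(n,\bv q)$ yields an admissible factorization $a=f_1\cdots f_{k+1}$, where $f_j=d_j/q_j$ and $P^+(a)\le z_{k+1}$. Consider the pairs that yield a given $a$ and a given type. These data determine every $f_j$, including $f_{k+1}$, up to a bounded factor. So there are numbers $Z_j\ge1$ with $\prod_jZ_j\ll x/a$ such that $q_j\le z_j/f_j\le Z_j$ for all these pairs. Since $a$ and $\bv q$ determine $n$, their total weight is at most
\[
\prod_{j=1}^{k+1}\Big(\log Z_j+\sum_{q\le Z_j}\Lambda(q)\Big)\ll\frac xa.
\]
Summing over the $L(a)$ types and over $a$ gives the upper bound.

\emph{Lower bound.} For $a\in\langle\cP\rangle$, let $a^{(j)}$ be the part of $a$ composed of primes up to $y_j^\delta$. By \eqref{sub},
\[
\sum_{a\in\langle\cP\rangle}\frac{L(a)}a\log a^{(j)}
\le2^k\,\Sigma(\cP)\sum_{P^+(q)\le y_j^\delta}\frac{\Lambda(q)\tau_{k+1}(q)}q
\ll\delta\,\Sigma(\cP)\log y_j,
\]
where the constant does not depend on $\delta$. So, as $\delta$ is small, at least half of $\Sigma(\cP)$ comes from those $a$ with $a^{(j)}\le\sqrt{y_j}$ for all $j\le k+1$.

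For each such $a$, choose one admissible factorization of each type. The definition of $\cP$ forces $f_j\mid a^{(j)}$ for all $j\le k+1$. Hence $y_j/f_j\ge\max\{2,\sqrt{y_j}\}$ (note that $f_j=1$ if $y_j<4$). Now choose primes $p_j\in(y_j/(2f_j),y_j/f_j]$ for $j\le k+1$; in the case of $H^{(k+1)}$, dilate the first $k$ of these intervals by $2$. There are $\gg x/(a\prod_j\log y_j)$ choices, and each gives an integer $n=ap_1\cdots p_{k+1}$ of the required kind. Since $y_j^{1/4}<p_j\le2y_j$, no $p_j$ lies in $\cP$. Thus $n$ determines $a$, and it determines the $p_j$ up to order. The $p_j$ in turn leave at most $2^k$ possible types. Each $n$ therefore arises $O(1)$ times, and the lower bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{locglob}}
Under $\PP_0$, let $\Pi$ be a Poisson process of intensity $1$ on $(0,T]$. Put $\cP'=\{p\in\cP:p\le2y_k\}$ and $\Pi'=\{\xi\in\Pi:p(\xi)\in\cP'\}$. The number $|\Pi\setminus\Pi'|$ is Poisson with bounded mean and is independent of $\Pi'$. So $\EE_0L(\Pi)\asymp\EE_0L(\Pi')$ by \eqref{sub2}.

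For $\xi\in\Pi'$ and $j\le k$, the conditions $p(\xi)\le2y_j$ and $\xi\le T_j$ are equivalent. Indeed, the first implies the second, and the second gives $p(\xi)\le y_j^{1/\delta}$ by \eqref{logp}, hence $p(\xi)\le y_j^\delta$. It follows that $L(\Pi')=L(\prod_{\xi\in\Pi'}p(\xi))$. This product takes a value $a\in\langle\cP'\rangle$ with probability at most $a^{-1}\prod_{p\in\cP'}e^{-1/p}$, with equality for square-free $a$. As prime factors above $2y_k$ do not affect $L(a)$, we obtain
\[
\EE_0L(\Pi)\asymp\Sigma(\cP')\prod_{p\in\cP'}e^{-1/p}\asymp\Sigma(\cP)\prod_{p\in\cP}e^{-1/p}\asymp\frac{\Sigma(\cP)}{\log y_{k+1}}.
\]
By Lemma \ref{arith}, both counting functions are therefore $\asymp xe^{-(T_1+\cdots+T_k)}\EE_0L(\Pi)$. To finish, observe that
\[
\frac{d\PP_0}{d\PP}=\prod_{s=1}^Te^{m_s^\alpha-1}m_s^{-\alpha N_s}
=\exp\Big(-\alpha(S_T-\EE S_T)-\sum_{s=1}^TQ(m_s^\alpha)\Big)\asymp\Delta e^{-\alpha S_T},
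\]
because $\EE S_T=O(1)$ and $n_i=\ell_i+O(1)$. \qed

\section{A Poisson walk below a barrier}\label{walk}

\subsection{An estimate from order statistics}

\begin{lemma}\label{ballot}
Choose $r\ge0$ points independently and uniformly in $[0,v]$, where $v>0$, and let $G(t)$ be the number of them in $[0,t]$. If $u\ge2$ and $w=u+v-r\ge2$, then the probability $\kappa$ that $G(t)\le t+u$ for all $t\in[0,v]$ satisfies
\[
\kappa\asymp\min\Big\{1,\frac{uw}{r+1}\Big\}.
\]
\end{lemma}

\begin{proof}
We may assume that $r>u$, since otherwise both sides equal $1$. Let $\xi_1<\cdots<\xi_r$ be the points and put $\xi_0=0$. Call $i$ \emph{bad} if $\xi_i<i-u$, so that $\kappa$ is the probability that no index is bad. We shall use optional stopping, and the fact that $1-\prod(1-x_j)\asymp\min\{1,\sum x_j\}$ for $x_j\in[0,1]$.

Suppose first that $w\le u$. For each integer $d\ge1$,
\[
Z_i=\prod_{j=1}^d\frac{v-\xi_i}{r-i+j}\qquad(0\le i\le r)
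\]
is a martingale, because the largest of $n$ uniform points in $[0,1]$ has $d$th moment $n/(n+d)$. The $j$th factor of $Z_0$ is $1-(u-w+j)/(r+j)$, so $1-Z_0\asymp\min\{1,uw/r\}$ whenever $d\asymp w$. Stop at the first bad $i$, or at $r$ if there is none. At the first bad $i$ we have $r-i+w<v-\xi_i\le r-i+w+1$. If $d=\lfloor w\rfloor$, then $Z_i\ge1$ there, and so $Z_0\ge1-\kappa$. If $d=\lceil6(w+1)\rceil$, then the superadditivity of the geometric mean gives
\[
\prod_{j=1}^d(n+j)^{1/d}\ge n+(d!)^{1/d}\ge n+2(w+1)\qquad(n\ge0).
\]
Hence $Z_i\le1$ at the first bad $i$, while if no index is bad then $v-\xi_r\le w$ and $Z_r\le\frac12$. So $Z_0\le1-\kappa/2$, and this case is complete.

Suppose now that $u<w$. The formula for the factorial moments of a binomial variable shows that
\[
Z(t)=\prod_{j=0}^{d-1}\frac{G(t)-j}t
\]
is a non-negative martingale as $t$ decreases. The $j$th factor of $Z(v)$ is $1-(w-u+j)/v$, and one factor vanishes if any is negative. Since $r<v<r+w$, it follows that $1-Z(v)\asymp\min\{1,uw/v\}\asymp\min\{1,uw/r\}$ whenever $2\le d\asymp u$. Let $t$ run through $v$ and then through $i-u$ for $i=r,r-1,\dots,\lfloor u\rfloor+1$, and stop on meeting a bad $i$. At that moment $G(t)=i=t+u$ almost surely. If $d=\lfloor u\rfloor$, then $Z(t)\ge1$ there, so $Z(v)\ge1-\kappa$. If $d=\lceil2u\rceil+1$, then $Z(t)\le1$ there by the inequality of the arithmetic and geometric means, while if no index is bad we end with $G(t)\le u$ and $Z(t)=0$. So $Z(v)\le1-\kappa$.
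\end{proof}

Let $(a,b]$ be a union of cells of one stage, and condition on the number $r$ of points of $\Pi$ in it. This fixes $S_b-S_a$. If $u,w\ge2k$ and $u-w=S_b-S_a$, then
\begin{equation}\label{bridge}
\PP\Big(\max_{a\le s\le b}S_s\le S_a+u\ \Big|\ r\Big)\asymp\min\Big\{1,\frac{uw}{r+1}\Big\}.
\end{equation}
To see this, let $m$ be the value of $m_s$ in the stage, and map $(a,b]$ linearly onto $(0,v]$ with $v=(b-a)(m-1)/\log m$. The function $(G(t)-t)\log m$ equals $S_s-S_a$ at the end of cell $s$, and within that cell it exceeds this value by at most $k$. Now apply Lemma \ref{ballot} with $u/\log m$ and with $(u+k)/\log m$ in place of $u$.

\subsection{The maximum of the walk}
For $0\le t\le T$ put
\[
D_t=M-\min\{0,S_t,S_T\},\qquad\Phi_t=(1+D_t)^{-7}.
\]
The weight $\Phi_t$ is small unless the walk is near its maximum at the three times $0$, $t$ and $T$.

\begin{lemma}\label{key}
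\textup{(a)} We have $\sum_{t=0}^T\EE\Phi_t\ll\beta/\sqrt T$.

\textup{(b)} For some $C=C(k)$, the event $\cB=\{M\le C,\ S_T\ge-C\}$ has $\PP(\cB)\gg\beta/\sqrt T$.
\end{lemma}

\begin{proof}
(a) For $h\ge1$, let $\cE_h(a,b)$ be the event that $\max_{a\le s\le b}S_s\le\min\{S_a,S_b\}+h$, and let $P_h(a,b)$ be its probability. We claim that if $(a',b']\subset(a,b]$ consists of $n\ge1$ cells of one stage, then
\begin{equation}\label{Ph}
P_h(a,b)\ll\frac{h^3}{\sqrt n}\min\left\{1,\frac{(1+a'-a)(1+b-b')}n\right\}.
\end{equation}
Fix the steps outside $(a',b']$, and put $U=|S_{a'}-S_a|$ and $V=|S_b-S_{b'}|$. The event requires $|S_b-S_a|\le h$, which leaves $O(h)$ values for the number $r$ of points in $(a',b']$. Given $r$, the walk on $[a',b']$ must not exceed a level that is at most $h+U$ above $S_{a'}$ and at most $h+V$ above $S_{b'}$. If this is possible at all, we raise the level by $2k$ and apply \eqref{bridge}. The resulting probability is $\ll\min\{1,(h+U)(h+V)/(r+1)\}$. Now $r$ is Poisson with mean $\lambda\asymp n$, and uniformly in $r$ we have $e^{-\lambda}\lambda^r/r!\ll n^{-1/2}$ and $e^{-\lambda}\lambda^r/(r+1)!\ll n^{-3/2}$. Finally, $U$ and $V$ are independent, with means $O(a'-a)$ and $O(b-b')$. This proves \eqref{Ph}.

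For each $t$, one of $(0,t]$ and $(t,T]$ contains at least half of stage $i_1$. So \eqref{Ph} and \eqref{sizes} give
\begin{equation}\label{Pmin}
\min\{P_h(0,t),P_h(t,T)\}\ll h^3\beta/\sqrt T.
\end{equation}
Next, condition on the first $t\in[T_{i-1},T_i]$ for which $\cE_h(0,t)$ occurs, if there is one. This involves only the steps up to $t$. If $\cE_h(0,t')$ also occurs, where $t<t'\le T_i$, then so does $\cE_{2h}(t,t')$, which has probability $\ll h^3(t'-t)^{-3/2}$ by \eqref{Ph}. Summing over $t'$ and $i$, we find that $\sum_tP_h(0,t)\ll h^3$. The same argument, starting from the last $t\in[T_{i-1},T_i]$ for which $\cE_h(t,T)$ occurs, gives $\sum_tP_h(t,T)\ll h^3$.

If $D_t\le h$, then the independent events $\cE_h(0,t)$ and $\cE_h(t,T)$ both occur. By \eqref{Pmin},
\[
\sum_t\PP(D_t\le h)\ll\frac{h^3\beta}{\sqrt T}\sum_t\big(P_h(0,t)+P_h(t,T)\big)\ll\frac{h^6\beta}{\sqrt T}.
\]
Multiply by $h^{-7}$ and sum over $h=1,2,4,\dots$ to obtain (a).

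(b) If $T$ is bounded, it is enough to consider the event $\Pi=\emptyset$. So let $T$ be large, and let $r_i$ be the number of points in stage $i$. By Chebyshev's inequality, with probability $\gg1$ we have $r_i=\EE r_i+O(\sqrt{n_i})$ for all $i\ne i_1$. Since $\EE S_T=O(1)$, some value $r_{i_1}=\EE r_{i_1}+O(\sqrt T)$ then makes $|S_T|\le k$. As $\EE r_{i_1}\asymp T$, this value has probability $\gg T^{-1/2}$ by Stirling's formula.

Fix such $r_1,\dots,r_k$. Then $r_i\ll n_i$ and $S_{T_i}-S_{T_{i-1}}=\mu_in_i+O(\sqrt{n_i})$ for all $i$. By Lemma \ref{drift}, this increment is at most $-cn_i/2+O(1)$ for $i<i_0$, and at least $cn_i/2-O(1)$ for $i>i_0$. We sum forwards from $S_0=0$ and backwards from $S_T=O(1)$. For large $C$, the numbers $u_i=C-S_{T_i}$ are then all at least $2k$, and
\[
u_i\gg1+T_i\quad(0\le i<i_0),\qquad u_i\gg1+T-T_i\quad(i_0\le i\le k).
\]
The stages are conditionally independent, so by \eqref{bridge} the conditional probability of $\cB$ is $\gg\prod_i\min\{1,u_{i-1}u_i/n_i\}$. The factors with $i\ne i_0$ are $\gg1$. The remaining factor is $\gg\beta$ if $i_0=i_1$, by \eqref{sizes}. If $i_0\ne i_1$ it is $\gg1$, because then $u_{i_0-1}u_{i_0}\gg n_{i_1}\gg n_{i_0}$.
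\end{proof}

Because the weight $\Phi_t$ decays only polynomially, a few cells cannot have much effect on it.

\begin{lemma}\label{decouple}
Let $J\subset\{1,\dots,T\}$, and let $Y\ge0$ depend only on the points in the cells of $J$ and on their colours. Then, for every $t$,
\[
\EE[Y\Phi_t]\ll(1+|J|)^{14}(\EE Y^2)^{1/2}\,\EE\Phi_t.
\]
\end{lemma}

\begin{proof}
Put $Z=1+\sum_{s\in J}|X_s|$, and let $\Phi'$ be the value that $\Phi_t$ takes when the steps $X_s$, $s\in J$, are replaced by $0$. This replacement changes every difference $S_a-S_b$, and hence $D_t$, by at most $Z-1$. Thus $Z^{-7}\Phi'\le\Phi_t\le Z^7\Phi'$. Since $\Phi'$ is independent of $(Y,Z)$,
\[
\EE[Y\Phi_t]\le\EE[YZ^7]\,\EE\Phi',\qquad\EE\Phi_t\ge\EE[Z^{-7}]\,\EE\Phi'\ge(\EE Z)^{-7}\,\EE\Phi'.
\]
Now use the Cauchy--Schwarz inequality and the bound $(\EE Z^{14})^{1/14}\ll1+|J|$.
\end{proof}

\section{The upper bound in Theorem \ref{main}}\label{upper}

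Let $0\le t\le T$. Once the points beyond $t$ have been coloured, \eqref{logp} confines the $j$th coordinate of $\bv\sigma(\chi)$ to an interval of length $\ll\sum_{s\le t_j}e^sN_s$. Together with \eqref{area}, this gives
\[
L(\Pi)\ll\prod_{s>t}m_s^{N_s}\prod_{j=1}^k\Big(1+\sum_{s\le t_j}e^sN_s\Big)\le e^{T_1+\cdots+T_k}e^{S_T-S_t}Y_t,
\]
where $Y_t=\prod_{j=1}^k(1+\sum_{s\le t_j}e^{s-t_j}N_s)$. Take $t$ with $S_t=M$. Then $D_t=\max\{M,M-S_T\}$, and since $\gamma_2\le\alpha\le\gamma_{k+1}<1$,
\[
e^{-\alpha S_T}e^{S_T-S_t}=e^{-\alpha M-(1-\alpha)(M-S_T)}\ll\Phi_t.
\]
Hence $\cI\ll\sum_{t=0}^T\EE[Y_t\Phi_t]$. Each $Y_t$ is a polynomial of degree at most $k$ in the $N_s$, whose coefficients are non-negative and have bounded sum. We apply Lemma \ref{decouple} to each monomial, with $|J|\le k$, and then Lemma \ref{key}(a). The result is
\[
\cI\ll\sum_{t=0}^T\EE\Phi_t\ll\frac\beta{\sqrt T}.
\]
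By Theorem \ref{locglob}, this proves the upper bounds in Theorems \ref{main} and \ref{table}. \qed

\section{The lower bound in Theorem \ref{main}}\label{lower}

\subsection{Chains of partitions}
Let $R=R(\chi)\ge1$ be the number of colourings $\chi'$ of $\Pi$ with $\lfloor\bv\sigma(\chi')\rfloor=\lfloor\bv\sigma(\chi)\rfloor$. Then $L(\Pi)$ is the sum of $1/R$ over all $e^{S_T+T_1+\cdots+T_k}$ colourings. For a set of colours $B$, let $N_{s,B}$ count the points $\xi$ in cell $s$ with $\chi(\xi)\in B$, and let $\cN$ be the family of all these counts. By Jensen's inequality,
\begin{equation}\label{jensen}
\cI=\EE\left[\frac{e^{(1-\alpha)S_T}}R\right]\ge\EE\left[\frac{e^{(1-\alpha)S_T}}{\EE[R\mid\cN]}\right].
\end{equation}

A \emph{chain} is a sequence $\bv\pi=(\pi_1,\dots,\pi_T)$ of partitions of $\{1,\dots,k+1\}$ such that $\pi_{s+1}$ refines or equals $\pi_s$, and the colours unavailable in cell $s$ are singletons of $\pi_s$. We call $\pi_s$ \emph{trivial} if all its blocks are singletons, and \emph{full} if the $m_s$ available colours form one block. Put
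\[
\rho(\pi)=\sum_{B\in\pi}(|B|-1),\qquad X_s(\pi)=\sum_{B\in\pi}N_{s,B}\log|B|-\rho(\pi).
\]
Thus $X_s(\pi_s)=0$ if $\pi_s$ is trivial, and $X_s(\pi_s)=X_s$ if $\pi_s$ is full.

\begin{lemma}\label{chains}
We have $\EE[R\mid\cN]\ll W$, where
\[
W=\sum_{\text{\rm chains }\bv\pi}\exp\Big(\sum_{s=1}^TX_s(\pi_s)\Big).
\]
\end{lemma}

\begin{proof}
Given $\cN$, we may label the points so that each has a fixed cell and a fixed colour, and so that their positions are independent and uniform in their cells. Let $\chi'$ be a second colouring of the labelled points. Regard each point $\xi$ as an edge joining the colours $\chi(\xi)$ and $\chi'(\xi)$. Let $\pi_s$ be the partition into connected components formed by the edges from cells $s,\dots,T$. This defines a chain. A point in cell $s$ has both its colours in the same block of $\pi_s$, so a given chain arises from at most $\prod_s\prod_{B\in\pi_s}|B|^{N_{s,B}}$ colourings $\chi'$. It remains to show that each of them is counted by $R$ with probability $\ll\exp(-\sum_s\rho(\pi_s))$.

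Go through the points in decreasing order of their cells, and keep an edge whenever it joins two different components. This produces a forest with exactly $\rho(\pi_s)$ edges from cells $s,\dots,T$. The cell numbers of its edges therefore add up to $\sum_s\rho(\pi_s)$. Let $\bv e_1,\dots,\bv e_k$ be the standard basis of $\mathbb R^k$, and put $\bv e_{k+1}=\bv0$. If $\chi'$ is counted by $R$, then
\[
\sum_\xi(\bv e_{\chi(\xi)}-\bv e_{\chi'(\xi)})\log p(\xi)\in[-1,1]^k.
\]
The vectors attached to the edges of a forest are linearly independent, and there are only $O(1)$ possibilities for them. So, once the other points are fixed, this condition confines $\log p(\xi)$ to an interval $I_\xi$ of length $O(1)$ for each of the at most $k$ points of the forest. For $\xi$ in cell $s$, by \eqref{logp}, this has probability
\[
\ll e^{-s}\sum_{\log p\in I_\xi}\frac{\log p}p\ll e^{-s}.
\]
Multiplying these bounds completes the proof.
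\end{proof}

\subsection{The role of condition \eqref{cond}}
The hypothesis enters only through the next lemma.

\begin{lemma}\label{gap}
Assume \eqref{cond}. If a term $\pi_s$ of a chain is neither trivial nor full, then $\EE[X_s(\pi_s)-X_s]\le-\epsilon$.
\end{lemma}

\begin{proof}
For real $m\ge3$ let
\[
F(m)=\frac{m\log m-2\log2}{m-2}=\int_0^1\big(1+\log(um+2-2u)\big)\,du.
\]
Differentiating under the integral sign gives $\frac12\le mF'(m)\le1$. Hence $2F(m)-\log m$ increases from its value $\log(243/16)>e$ at $m=3$. Comparing $z\log z$ with its tangent at $z=e$, we get
\[
F\log F\ge2F-e>\log m\ge mF'\log m.
\]
This says that $\log F(m)/\log m$ is decreasing. Since \eqref{cond} reads $\alpha-1\ge\epsilon-\log F(k+1)/\log(k+1)$, it implies that
\[
m^{\alpha-1}F(m)\ge m^\epsilon\ge1+\epsilon\qquad(3\le m\le k+1).
\]

Now put $m=m_s$ and $b=1+\rho(\pi_s)$, so that $2\le b\le m-1$. The convexity of $z\log z$, which vanishes at $1$, gives $\sum_{B\in\pi_s}|B|\log|B|\le b\log b$ and $m\log m-b\log b\ge(m-b)F(m)$. Each available colour occurs in cell $s$ an average of $m^{\alpha-1}$ times. Therefore
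\begin{align*}
\EE[X_s-X_s(\pi_s)]&=m^{\alpha-1}\Big(m\log m-\sum_{B\in\pi_s}|B|\log|B|\Big)-(m-b)\\
&\ge(m-b)\big(m^{\alpha-1}F(m)-1\big)\ge\epsilon.\qedhere
\end{align*}
\end{proof}

\subsection{Completion of the proof}
Assume \eqref{cond}. We shall show that $W$ is bounded on at least half of the event $\cB$ of Lemma \ref{key}(b).

Given a chain, let $t$ be the last $s$ for which $\pi_s$ is not trivial, with $t=0$ if there is none. Then none of $\pi_1,\dots,\pi_t$ is trivial. Let $J$ be the set of $s\le t$ for which $\pi_s$ is not full. We have
\begin{equation}\label{split}
\sum_{s=1}^TX_s(\pi_s)=S_t+V_{\bv\pi},\qquad V_{\bv\pi}=\sum_{s\in J}(X_s(\pi_s)-X_s).
\end{equation}

There are $\ll(1+n)^k$ chains with a given $t$ and with $|J|=n$. Indeed, a chain has at most $k$ places $s$ where $\pi_s\ne\pi_{s+1}$, and these places determine it up to $O(1)$ choices. Suppose that such an $s$ lies in stage $i$. Then $s\le t_i$, and all the integers in $(s,t_i]$ belong to $J$, since a full partition there would make $\pi_s$ and $\pi_{s+1}$ full and equal. So $t_i-n\le s\le t_i$, which leaves at most $k(1+n)$ possible places.

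The summands of $V_{\bv\pi}$ are independent and have uniformly bounded exponential moments. By Lemma \ref{gap} and Taylor's theorem, there is a small $\theta=\theta(k,\epsilon)\in(0,1]$ such that
\[
\EE e^{2\theta V_{\bv\pi}}\le\big(1-2\epsilon\theta+O(\theta^2)\big)^{|J|}\le e^{-\epsilon\theta|J|}.
\]
On $\cB$ we have $S_t\le C$ and $D_t\le2C+|S_t|$, so that $e^{\theta S_t}\ll\Phi_t$. We now use \eqref{split} and the inequality $(\sum z_i)^\theta\le\sum z_i^\theta$, then Lemma \ref{decouple}, and finally both parts of Lemma \ref{key}:
\[
\EE[1_{\cB}W^\theta]\ll\sum_{\bv\pi}\EE\big[e^{\theta V_{\bv\pi}}\Phi_{t(\bv\pi)}\big]
\ll\sum_{n\ge0}(1+n)^{k+14}e^{-\epsilon\theta n/2}\sum_{t=0}^T\EE\Phi_t
\ll\frac\beta{\sqrt T}\ll\PP(\cB).
\]
By Markov's inequality, there is a constant $K=K(k,\epsilon)$ with $\PP(\cB\cap\{W\le K\})\ge\frac12\PP(\cB)$. Since $S_T\ge-C$ on $\cB$, inequality \eqref{jensen} and Lemma \ref{chains} give
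\[
\cI\gg\PP(\cB\cap\{W\le K\})\gg\frac\beta{\sqrt T}.
\]
By Theorem \ref{locglob}, this proves the lower bounds in Theorems \ref{main} and \ref{table}. \qed

\end{document}
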